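\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Online Discrepancy Minimization in Linear Time\\ Against Partially Adaptive Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of signing vectors $v_1,\dots,v_T\in\R^d$ of Euclidean norm at most one online, against an adversary that watches the algorithm's coins and may rewrite the rest of the input $K-1$ times without notice. We give an algorithm that runs in $O(dT)$ time, does not know $K$, and with high probability achieves
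\[
\max_{1\le t\le T}\left\|\sum_{i=1}^t\eps_iv_i\right\|_\infty=O\left(\sqrt{K\log(2T/K)}\right).
\]
We show that this is optimal for every $1\le K\le T$ and every $d\ge3$. The case $K=1$ is the linear-time $O(\sqrt{\log T})$ bound of Aden-Ali for oblivious adversaries, and the case $K=T$ is the classical $O(\sqrt T)$ bound for adaptive ones. The main tool is a tilted version of the Gaussian triplet walk, which keeps a smooth convex function small no matter how steep that function is at the starting point.
\end{abstract}

\paragraph{Statement on AI use.} This paper and its proofs were produced by an AI system.

\section{Introduction}

In the online Koml\'os problem, vectors $v_1,\dots,v_T\in\R^d$ with $\|v_t\|_2\le1$ arrive one per round, and each must be given a sign $\eps_t\in\{\pm1\}$ on arrival. Writing $S_t=\sum_{i\le t}\eps_iv_i$, the aim is to keep the \emph{prefix discrepancy} $\max_{t\le T}\|S_t\|_\infty$ small.

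What can be achieved depends on what the adversary knows. An adaptive adversary can always present a unit vector orthogonal to the current sum. This forces discrepancy $\Omega(\sqrt T)$, which the greedy rule matches; the study of such games goes back to Spencer~\cite{Spe77}. For an oblivious adversary, who fixes the input in advance, Alweiss, Liu, and Sawhney~\cite{ALS21} and Liu, Sah, and Sawhney~\cite{LSS22} obtained $O(\log T)$ in linear time. Kulkarni, Reis, and Rothvoss~\cite{KRR24} proved that the optimal order is $\sqrt{\log T}$. Aden-Ali~\cite{AA26} attained this order in $O(dT)$ time with the \emph{Gaussian triplet walk}, whose prefix sums are sums of three coupled standard Gaussian vectors. Altschuler and Tikhomirov~\cite{AT26} and Lei~\cite{Lei26} have since improved the bound for sparse vectors, again for inputs fixed in advance.

We remove the assumption that the input is fixed in advance, and determine the cost of each amount of adaptivity. Our model is the bounded interruptions model from adversarial streaming~\cite{SSS23}, with a white-box adversary as in~\cite{ABJ22}. A \emph{plan} is a list of vectors of norm at most one, one for each remaining round. A \emph{$K$-plan adversary} chooses its first plan before the algorithm tosses any coins. After every round it sees all signs and all coins so far, and it may replace its plan by a new one. It may do so at most $K-1$ times in total. The algorithm receives the vectors prescribed by the current plan, and is told neither the plans nor the times at which they change. Thus $K=1$ is the oblivious adversary and $K=T$ is the fully adaptive one.

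The triplet walk does not survive a single replacement.\footnote{Let $v_1=0$, which exposes the three hidden Gaussians $G_1$, $G_2$, and $G_3=-G_1-G_2$. If $d$ is large enough, then with high probability there are distinct coordinates $i_2,\dots,i_T\ne1$ at which $G_1$ and $G_2$ are both below $-10T$. Switch to the plan $v_t=(e_1+e_{i_t})/\sqrt2$. In each round the first two walkers move by $+v_t$ with probability $1/3$ and by $-v_t$ with probability $o(1)$, and the third does the opposite. So $\E\eps_t=1/3-o(1)$, and the first coordinate of $S_t$ grows linearly.} The obvious repair is to restart it whenever its sum becomes suspiciously large. That gives $O(K\sqrt{\log T})$, since the adversary may use each plan to push the same coordinate up to the restart threshold. We know of no better bound between the two endpoints, other than $O(\sqrt T)$. Our main theorem gives the optimal one.

\begin{theorem}\label{thm:main}
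There is an absolute constant $C$ such that the following holds for all $d$, all $1\le K\le T$, and all $\delta\in(0,1/2)$. Against every $K$-plan adversary, Algorithm~\ref{alg:restart} satisfies
\[
\max_{1\le t\le T}\|S_t\|_\infty\le C\sqrt{K\log\left(\frac{2T}{K}\right)+\log\left(\frac1\delta\right)}
\]
with probability at least $1-\delta$. The algorithm is given $T$, but neither $K$ nor $\delta$, and it spends $O(d)$ time in every round. When $K=1$, its signs agree with those of the Gaussian triplet walk with probability at least $1-1/T$.
\end{theorem}

Running times are in the real arithmetic model. Elementary functions, the Gaussian distribution function, and scalar Gaussian and uniform samples have unit cost.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $d\ge3$ and $1\le K\le T$, some randomized $K$-plan adversary forces every online algorithm to have prefix discrepancy at least $c\sqrt{K\log(2T/K)}$ with probability at least $1/2$. This adversary looks only at the signs.
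\end{theorem}

To reach $\sqrt K$ in place of $K$, the displacements between restarts must add up in squares, even though the adversary controls them. We arrange this with a convex potential that is allowed to rise only a little between restarts. Its gradient grows with $K$, so a Gaussian displacement would already raise it too much. We therefore need a walk whose guarantee does not involve the gradient. Call $F\colon\R^d\to\R$ \emph{admissible} if it is convex, its gradient is $1$-Lipschitz, and $F(0)=0$. Throughout, $G\sim\mathcal N(0,I_d)$, and $\gamma$ denotes both its law and its density.

\begin{theorem}\label{thm:walk}
Fix an admissible $F$ and vectors $v_1,\dots,v_n$ of norm at most one. For every $L\ge0$, with probability at least $1-18ne^{-L}$, the signs chosen by Algorithm~\ref{alg:walk} satisfy
\[
\max_{1\le t\le n}F(S_t)\le\E F(6G)+54L .
\]
\end{theorem}

Adding a linear function to $F$ leaves the right-hand side unchanged. In contrast, writing $S_t$ as a sum of three Gaussians gives a bound with an extra term of order $\|\nabla F(0)\|_2\sqrt L$. For $F=0$, Algorithm~\ref{alg:walk} is exactly the walk of~\cite{AA26}.

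The method applies to every convex body, although we claim no running time in this generality.

\begin{theorem}\label{thm:body}
Given $K\le T$, $\delta\in(0,1/2)$, and a closed convex set $Q\subseteq\R^d$ with $\gamma(Q)\ge1/2$, there is an online algorithm that, against every $K$-plan adversary, satisfies
\[
\max_{1\le t\le T}\dist\left(S_t,\,12\sqrt K\,Q\right)\le C\sqrt{K\log\left(\frac{2T}{K}\right)+\log\left(\frac1\delta\right)}
\]
with probability at least $1-\delta$. Here $\dist$ is Euclidean distance and $C$ is an absolute constant.
\end{theorem}

We use the three-way coupling of~\cite{AA26} as a black box. Altschuler and Tikhomirov~\cite{AT26} observed that it can be applied to Metropolis walks for non-Gaussian densities under a curvature condition; see also Smirnov and Vershynin~\cite{SV26} for such walks. Potentials built by averaging over future noise are standard in online learning~\cite{RSS12}. The lower bound uses the sign-guessing idea of~\cite{KRR24}.

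Our results have three limitations. The constants are far larger than those of~\cite{AA26}. For $K\ge2$ we extend the discrepancy bounds that follow from the three-Gaussian identity, but not the identity itself. Finally, we do not determine the answer in dimension two.

\section{Tilted triplet walk}\label{sec:walk}

Fix an admissible $F$ and set
\[
H(x)=\frac{F(3x)}{27},\qquad h=\nabla H(0),\qquad \kappa=\sqrt{1+\|h\|_2^2},\qquad \pi(x)=\gamma(x)e^{-H(x)} .
\]
The function $H$ is convex with a $\frac13$-Lipschitz gradient. We do not normalize $\pi$. For $x,v\in\R^d$, let
\[
p_v^\pm(x)=\frac13\min\left\{1,\frac{\pi(x\pm v)}{\pi(x)}\right\}.
\]
A \emph{walker} at $x$ moves to $x\pm v$ with probability $p_v^\pm(x)$, and otherwise stays at $x$.

\begin{proposition}\label{prop:metropolis}
This step preserves the measure $\pi$. If $\|v\|_2\le1$, then $p_v^+(x)+p_v^-(x)\ge1/3$ for every $x$.
\end{proposition}
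\begin{proof}
The first claim follows from the detailed balance identity $\pi(x)p_v^+(x)=\pi(x+v)p_v^-(x+v)$. For the second, put $\Delta_\pm=\log\pi(x)-\log\pi(x\pm v)$. The gradient of $-\log\pi$ is $\frac43$-Lipschitz, so $\Delta_++\Delta_-\le4/3$. If either $\Delta_\pm$ is nonpositive, the corresponding probability equals $1/3$. Otherwise
\[
p_v^+(x)+p_v^-(x)=\frac{e^{-\Delta_+}+e^{-\Delta_-}}3\ge\frac23e^{-2/3}>\frac13 .\qedhere
\]
\end{proof}

Three walkers can therefore be coupled so that their steps add up to a sign.

\begin{lemma}[Three-way coupling~\cite{AA26}]\label{lem:coupling}
Suppose that $0\le a_j,b_j\le1/3$ and $a_j+b_j\ge1/3$ for $j=1,2,3$. In $O(1)$ time one can sample $(\delta_1,\delta_2,\delta_3)\in\{-1,0,1\}^3$ with $\Pr(\delta_j=1)=a_j$, $\Pr(\delta_j=-1)=b_j$, and $\delta_1+\delta_2+\delta_3\in\{\pm1\}$ always.
\end{lemma}

\begin{algorithm}[ht]
\caption{\texttt{Tilted-Triplet-Walk}$(F)$}\label{alg:walk}
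\begin{algorithmic}[1]
\State Sample independent $Z,Z'\sim\mathcal N(0,I_d)$
\State $Z_1\gets Z,\quad Z_2\gets-\frac12Z+\frac{\sqrt3}2Z',\quad Z_3\gets-\frac12Z-\frac{\sqrt3}2Z'$
\State $X_{0,j}\gets Z_j-\dfrac{\la h,Z_j\ra}{\kappa(\kappa+1)}\,h$ for $j=1,2,3$ \Comment{$X_{0,j}\sim\mathcal N(0,(I_d+hh^\top)^{-1})$}
\For{$t=1,2,\dots$}
\State Receive $v_t$
\State Sample $(\delta_1,\delta_2,\delta_3)$ by Lemma~\ref{lem:coupling}, with $a_j=p^+_{v_t}(X_{t-1,j})$ and $b_j=p^-_{v_t}(X_{t-1,j})$
\State $X_{t,j}\gets X_{t-1,j}+\delta_jv_t$ for $j=1,2,3$
\State Output $\eps_t=\delta_1+\delta_2+\delta_3$
\EndFor
\end{algorithmic}
\end{algorithm}

The starting points in Algorithm~\ref{alg:walk} sum to zero, so $S_t=\sum_jX_{t,j}$ at all times. By convexity,
\begin{equation}\label{eq:jensen}
F(S_t)\le\frac13\sum_{j=1}^3F(3X_{t,j})=9\sum_{j=1}^3H(X_{t,j}).
\end{equation}

The walkers do not start at equilibrium. They start in a slab of width about $1/\kappa$ orthogonal to $h$, which may lie far out in the tail of $\pi$. We only show that their laws stay below a multiple of $\pi$. This multiple contains a factor $\kappa$, which Lemma~\ref{lem:shell} will cancel. Write
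\[
R(x)=H(x)-\la h,x\ra\ge0,\qquad \mu=\E R(2G)=\frac{\E F(6G)}{27}.
\]

\begin{lemma}\label{lem:start}
Fix $L\ge0$ and an input sequence, and let $A_j$ be the event $\{R(X_{0,j})\le\mu+L\}$. Both $\Pr(A_j^c)$ and $\Pr(R(G)>\mu+L)$ are at most $e^{-3L/2}$. Moreover, for every $t$ and every Borel set $D$,
\begin{equation}\label{eq:domination}
\Pr(A_j\text{ and }X_{t,j}\in D)\le\kappa e^{\mu+L+1/2}\,\pi(D).
\end{equation}
\end{lemma}
\begin{proof}
Since $R\ge0$ and $\nabla R$ is $\frac13$-Lipschitz,
\[
0\le R(x-3\nabla R(x))\le R(x)-\tfrac32\|\nabla R(x)\|_2^2 .
\]
Hence $\sqrt R$ is $6^{-1/2}$-Lipschitz. Let $X$ be any centered Gaussian vector with covariance at most $I_d$. Jensen's inequality and $R(0)=0$ give $\E R(X)\le\E R(G)\le\mu/2$. By Gaussian concentration for Lipschitz functions~\cite{BLM13},
\[
\Pr\left(\sqrt{R(X)}>\sqrt{\mu/2}+\sqrt{L/2}\right)\le e^{-3L/2}.
\]
As $(\sqrt{\mu/2}+\sqrt{L/2})^2\le\mu+L$, this proves the first claim.

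The density of $X_{0,j}$ is
\[
\kappa\gamma(x)e^{-\la h,x\ra^2/2}\le\kappa e^{1/2}\gamma(x)e^{-\la h,x\ra}=\kappa e^{R(x)+1/2}\pi(x),
\]
which gives \eqref{eq:domination} for $t=0$. Given the past of all three walkers, the $j$th one takes the step of Proposition~\ref{prop:metropolis}. That step preserves both $\pi$ and inequalities between measures, so \eqref{eq:domination} holds for all $t$.
\end{proof}

\begin{lemma}\label{lem:shell}
If $L\ge2$ and $\ell\ge\mu+L$, then $\pi(\{H>\ell\})\le3e^{-\ell}/\kappa$.
\end{lemma}
\begin{proof}
The bound $\pi(\{H>\ell\})\le e^{-\ell}$ settles the case $\kappa\le3$, so assume $\kappa>3$. Let $q(a)=\Pr(H(G)\le a)$. The set $\{(x,a):H(x)\le a\}$ is convex, so $q$ is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{Pre73}. Put $a_0=\mu+L$. By Lemma~\ref{lem:start},
\[
q(a_0-\|h\|_2)\ge\Pr(\la h,G\ra\le-\|h\|_2)-\Pr(R(G)>a_0)\ge0.158-e^{-3}>\frac1{10}.
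\]
Thus $\log q$ rises by at most $\log10$ over the interval $[a_0-\|h\|_2,a_0]$. By concavity, and because $q\le1$, all $a'>a\ge a_0$ satisfy
\[
q(a')-q(a)\le\log q(a')-\log q(a)\le\frac{\log10}{\|h\|_2}(a'-a)\le\frac3\kappa(a'-a).
\]
So on $(a_0,\infty)$ the variable $H(G)$ has a density bounded by $3/\kappa$. Integrating $e^{-a}$ over $a>\ell$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
The claim is vacuous for $L<2$. For $L\ge2$, let $\mathcal E$ be the event that $A_1,A_2,A_3$ hold and that $H(X_{t,j})\le\mu+2L$ for all $1\le t\le n$ and all $j$. Lemmas~\ref{lem:start} and~\ref{lem:shell} give
\[
\Pr(\mathcal E^c)\le3e^{-3L/2}+3n\cdot\kappa e^{\mu+L+1/2}\cdot\frac{3e^{-\mu-2L}}\kappa\le18ne^{-L}.
\]
On $\mathcal E$, inequality \eqref{eq:jensen} yields $F(S_t)\le27\mu+54L=\E F(6G)+54L$.
\end{proof}

The tilt may carry $S_t$ far from the origin, but only if $F$ drops along the way. We need this fact to avoid any dependence on $d$.

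\begin{proposition}\label{prop:far}
Let $L\ge2$, $M\ge0$, and $\theta\ge\sqrt{18}$. In the setting of Theorem~\ref{thm:walk}, the probability that some $t\le n$ satisfies
\[
F(S_t)>\E F(6G)+54L,\qquad\text{or both}\quad\|S_t\|_\infty>\theta\ \text{ and }\ F(S_t)\ge\E F(6G)-M,
\]
is at most $18ne^{-L}+10\kappa n^2\exp(5L+M/9-\theta^2/18)$.
\end{proposition}
\begin{proof}
The first alternative is impossible on $\mathcal E$. Suppose that $\mathcal E$ holds and that the second occurs at time $t$. Then \eqref{eq:jensen} forces $H(X_{t,j})\ge\mu-4L-M/9$ for every $j$. Let $P$ be the orthogonal projection onto the span of $v_1,\dots,v_n$. Since $S_t=\sum_jPX_{t,j}$, some $j$ has $\|PX_{t,j}\|_\infty>\theta/3$. By \eqref{eq:domination}, for fixed $t$ and $j$ this has probability at most
\[
\kappa e^{5L+M/9+1/2}\Pr(\|PG\|_\infty>\theta/3).
\]
As in~\cite{AA26}, we use $e^{-z/a}\le ae^{-z}$ for $0<a\le1\le z$, together with $\sum_i\|Pe_i\|_2^2\le n$, to get
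\[
\Pr(\|PG\|_\infty>\theta/3)\le\sum_{i:Pe_i\ne0}2\exp\left(-\frac{\theta^2}{18\|Pe_i\|_2^2}\right)\le2ne^{-\theta^2/18}.
\]
Sum over the $3n$ pairs $(t,j)$ and note that $6\sqrt e<10$.
\end{proof}

\section{Discrepancy minimization}\label{sec:discrepancy}

We now prove Theorems~\ref{thm:main}, \ref{thm:body}, and~\ref{thm:lower}. The algorithm works in \emph{phases} indexed by $N=4,8,16,\dots$. Phase $N$ consists of $N$ \emph{epochs}, each of which runs a fresh tilted walk. Its parameters are
\[
B=\left\lceil\frac{4T}N\right\rceil,\qquad L=13+2\log B,\qquad\theta=19\sqrt{NL},\qquad\tau=6\theta .
\]

The potential is a smoothed squared distance to the cube $[-\tau,\tau]^d$. For $s>0$ and a scalar standard Gaussian $g$, define
\[
\varphi_s(u)=\tfrac12\E\left(|u+\sqrt s\,g|-\tau\right)_+^2,\qquad\psi_s(u)=\varphi_s(u)-\varphi_s(0).
\]
These functions and their derivatives can be evaluated in constant time. Indeed, with $\Phi$ the Gaussian distribution function, $\E(a+\sqrt s\,g)_+^2=(a^2+s)\Phi(a/\sqrt s)+a\sqrt s\,\Phi'(a/\sqrt s)$.

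\begin{lemma}\label{lem:psi}
For all $s,r>0$, the function $\psi_s$ is even, $\psi_s(0)=0$, and $0\le\psi_s''\le1$. In addition:
\begin{enumerate}
\item[(i)] $\psi_s(u)\ge\frac14(|u|-\tau)_+^2$ for all $u$;
\item[(ii)] $\psi_s''(u)\le e^{-\tau^2/(8s)}$ for $|u|\le\tau/2$;
\item[(iii)] $\psi_s(u)\le\psi_{s+r}(u)$ for $|u|\le\tau$;
\item[(iv)] $\E\psi_s(u+\sqrt r\,g)\le(1+r/u^2)\,\psi_{s+r}(u)$ for $u\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\psi_s(0)=\psi_s'(0)=0$ and $\psi_s''(u)=\Pr(|u+\sqrt s\,g|>\tau)$. This probability is at least $1/2$ for $|u|\ge\tau$, which gives (i). The Gaussian tail bound gives (ii). For $|u|\le\tau$ the probability is nondecreasing in $s$, which gives (iii). For (iv), the heat equation $\partial_s\varphi_s=\frac12\varphi_s''$ yields
\[
\E\psi_s(u+\sqrt r\,g)-\psi_{s+r}(u)=\varphi_{s+r}(0)-\varphi_s(0)\le\frac r2\,\psi_{s+r}''(0).
\]
Finally, $\psi_{s+r}''(u)$ is nondecreasing in $|u|$, so $\psi_{s+r}(u)\ge\frac12u^2\psi_{s+r}''(0)$.
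\end{proof}

For $0\le k\le N$, put $s_k=36(N+1-k)$ and $U_k(z)=\sum_{i=1}^d\psi_{s_k}(z_i)$. Suppose that epoch $k\in\{0,\dots,N-1\}$ begins when the signed sum of the current phase is $y$. Let $I=\{i:|y_i|>\theta\}$, abbreviate $\psi=\psi_{s_{k+1}}$, and set
\begin{equation}\label{eq:F}
F(x)=\sum_{i\in I}\bigl(\psi(y_i+x_i)-\psi(y_i)\bigr)+\sum_{i\notin I}\psi'(y_i)x_i,\qquad m=\left(1+\frac1N\right)U_k(y)-U_{k+1}(y).
\end{equation}
The function $F$ is admissible. It is the increment of $U_{k+1}$ at $y$, linearized in the coordinates that are far from the boundary of the cube. Apply Lemma~\ref{lem:psi}(iv) with $r=36\le\theta^2/N$ to the coordinates in $I$, and (iii) to the others. This gives $U_{k+1}(y)+\E F(6G)\le(1+1/N)U_k(y)$. Together with Jensen's inequality, we obtain
\begin{equation}\label{eq:m}
0\le\E F(6G)\le m .
\end{equation}

\begin{algorithm}[ht]
\caption{\texttt{Restarted-Triplet-Walk}$(T)$}\label{alg:restart}
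\begin{algorithmic}[1]
\For{$N=4,8,16,\dots$} \Comment{halt after round $T$}
\State Set $B,L,\theta,\tau$ as above, and $y\gets0$
\For{$k=0$ to $N-1$}
\State Define $F$ and $m$ by \eqref{eq:F}, and set $x\gets0$
\Repeat
\State Receive the next vector $v$
\State In the first round of the epoch, start a fresh \texttt{Tilted-Triplet-Walk}$(F)$
\State Pass $v$ to the walk, and let $\eps$ be the sign it proposes
\If{$F(x+\eps v)>m+54L$}
\State \emph{Reject}: replace $\eps$ by a sign minimizing $F(x+\eps v)$
\EndIf
\State Output $\eps$, and set $x\gets x+\eps v$
\Until{a proposal was rejected, or $\|x\|_\infty>\theta$, or the epoch has lasted $B$ rounds}
\State $y\gets y+x$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Call an epoch \emph{descending} if it ends with $F(x)<m-630L$. The next lemma is deterministic, so it holds whatever the adversary does.

\begin{lemma}\label{lem:phase}
Throughout phase $N$ we have $\|y+x\|_\infty\le134\sqrt{NL}$. At most $N/4$ of its epochs are descending.
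\end{lemma}
\begin{proof}
At every moment of epoch $k$, we have $\|x\|_2\le B$ and $\|x\|_\infty\le\theta+1\le2\theta$. For $i\notin I$, the segment from $y_i$ to $y_i+x_i$ therefore lies in $[-\tau/2,\tau/2]$. Since $s_{k+1}\le36N$, Lemma~\ref{lem:psi}(ii) bounds $\psi''$ on this segment by $e^{-L}\le B^{-2}$. Taylor's theorem now gives
\begin{equation}\label{eq:step}
U_{k+1}(y+x)\le U_{k+1}(y)+F(x)+\frac12=\left(1+\frac1N\right)U_k(y)+F(x)-m+\frac12 .
\end{equation}

The bound $F(x)\le m+54L$ holds at $x=0$ by \eqref{eq:m}, and it holds after every accepted proposal. A rejection ends the epoch and raises $F$ by at most $1/2$, because $F(x+v)+F(x-v)\le2F(x)+1$. Thus \eqref{eq:step} always implies
\[
U_{k+1}(y+x)\le\left(1+\frac1N\right)U_k(y)+55L .
\]
Starting from $U_0(0)=0$, induction gives $U_{k+1}(y+x)\le55(e-1)NL\le95NL$. By Lemma~\ref{lem:psi}(i), $\|y+x\|_\infty\le\tau+2\sqrt{95NL}\le134\sqrt{NL}$.

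At the end of a descending epoch, \eqref{eq:step} allows us to replace $55L$ by $-629L$. Multiply the inequality for the end of epoch $k$ by $(1+1/N)^{-k-1}\in[1/e,1]$, and sum over the finished epochs. The potentials telescope and are nonnegative. If $D$ epochs are descending, it follows that $0\le55NL-629LD/e$, so $D\le N/4$.
\end{proof}

It remains to show that a large phase is unlikely to use up its epochs.

\begin{lemma}\label{lem:epochs}
Against a $K$-plan adversary, if $N\ge4K$, then all $N$ epochs of phase $N$ finish with probability at most $e^{-NL/8}$.
\end{lemma}
\begin{proof}
Call an epoch \emph{interrupted} if the plan is replaced between two of its rounds. Call it \emph{unlucky} if, before any such replacement, one of two things happens: a proposal is rejected, or a proposal is accepted and leads to $\|x\|_\infty>\theta$ with $F(x)\ge m-630L$.

Condition on the history up to the first round of an epoch, including the plan then in force. This fixes $F$ and the next $n\le B$ planned vectors, and the coins of the new walk are independent of them. If the epoch is unlucky, then by \eqref{eq:m} the walk run on these fixed vectors meets the event in Proposition~\ref{prop:far} with $M=630L$. Since $|\psi'(u)|\le|u|$, we have $\kappa\le1+\|y\|_2\le1+T\le NB$. The conditional probability of being unlucky is thus at most
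\[
18Be^{-L}+10NB^3e^{75L-20NL}.
\]
The first term equals $18e^{-13/2}e^{-L/2}\le e^{-L/2}/32$. For the second, $N\ge4$ gives $75L-20NL\le-NL$, while $320NB^3e^{L/2}\le Ne^{2L}\le e^{NL}$. So that term is also at most $e^{-L/2}/32$. Each epoch is therefore unlucky with conditional probability at most $p=e^{-L/2}/16$.

Every finished epoch has lasted $B$ rounds, or is descending, interrupted, or unlucky. There are at most $T/B\le N/4$ epochs of the first kind. There are at most $N/4$ of the second by Lemma~\ref{lem:phase}, and at most $K-1<N/4$ of the third. If all $N$ epochs finish, then at least $N/4$ of them are unlucky. By successive conditioning, a prescribed set of $N/4$ epochs is unlucky with probability at most $p^{N/4}$. A union bound over these sets gives $2^Np^{N/4}=e^{-NL/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L_N$ for the value of $L$ in phase $N$. It is nonincreasing in $N$, and $L_{N/2^i}\le L_N+2i\log2\le(1+i)L_N$. Let $N$ be the least power of two with $N\ge4K$ and $NL_N\ge8\log(1/\delta)$. By Lemma~\ref{lem:epochs}, with probability at least $1-\delta$ the algorithm never gets past phase $N$. On this event, Lemma~\ref{lem:phase} bounds every $\|S_t\|_\infty$ by
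\[
134\sqrt{NL_N}\sum_{i\ge0}\sqrt{\frac{1+i}{2^i}}=O\left(\sqrt{NL_N}\right).
\]
If $N<8K$, then $NL_N\le8K(13+2\log\lceil T/K\rceil)=O(K\log(2T/K))$. Otherwise the minimality of $N$ gives $NL_N\le2\cdot(N/2)L_{N/2}<16\log(1/\delta)$. This proves the discrepancy bound.

A round starts at most one epoch. It uses $O(1)$ vector operations and $O(1)$ evaluations of $F$, $\nabla F$, $U_k$, and $U_{k+1}$, each of which takes $O(d)$ time.

In the very first epoch we have $B=T$ and $y=0$, so $F=0$ and $m=0$. The signs then come from the Gaussian triplet walk. If $K=1$, this epoch covers all $T$ rounds unless it is unlucky, which has probability at most $e^{-L/2}/16\le1/T$.
\end{proof}

For a general convex set, the same scheme is simpler because no linearization is needed.

\begin{proof}[Proof of Theorem~\ref{thm:body}]
Run a single phase with $N=4K$, $B=\lceil T/K\rceil$, and $L=13+2\log B+\frac2K\log(1/\delta)$. Omit the test $\|x\|_\infty>\theta$, and choose signs arbitrarily if all epochs finish. In place of \eqref{eq:F}, use
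\[
U_k(z)=\tfrac12\E\dist\left(z+6\sqrt{N-k}\,G,\ 6\sqrt N\,Q\right)^2,
\]
\[
F(x)=U_{k+1}(y+x)-U_{k+1}(y),\qquad m=U_k(y)-U_{k+1}(y).
\]
Half the squared distance to a closed convex set is convex with a $1$-Lipschitz gradient. So $F$ is admissible, and $\E F(6G)=m$. As in Lemma~\ref{lem:phase}, $U_{k+1}(y+x)\le U_k(y)+55L$ throughout epoch $k$.

The Gaussian isoperimetric inequality~\cite{BLM13} gives $\Pr(\dist(G,Q)>r)\le1-\Phi(r)$ for $r\ge0$. Hence $U_0(0)=18N\,\E\dist(G,Q)^2\le9N$. By Jensen's inequality, for as long as the phase lasts,
\[
\tfrac12\dist\left(S_t,12\sqrt K\,Q\right)^2\le U_{k+1}(S_t)\le9N+55NL=O(KL).
\]
By Theorem~\ref{thm:walk}, each epoch suffers a rejection before being interrupted with conditional probability at most $18Be^{-L}\le e^{-L/2}/16$. The count in Lemma~\ref{lem:epochs} shows that all $N$ epochs finish with probability at most $e^{-NL/8}\le\delta$.
\end{proof}

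We end with the lower bound. Each plan waits for a large excursion in a plane orthogonal to the current sum, and the adversary replaces the plan as soon as one occurs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use only three coordinates, so $\|S_t\|_\infty\ge\|S_t\|_2/\sqrt3$. If $T<2K$, present a unit vector orthogonal to the current sum in each of the first $K$ rounds. Then $\|S_K\|_2^2=K$, which suffices. Otherwise let $b\ge1$ be the largest integer with $b2^b\le T/K$, so that $b=\Omega(\log(2T/K))$.

The adversary plays $K$ stages, with one plan each. Suppose a stage starts with sum $y$, and let $E\subseteq\R^3$ be a two-dimensional subspace orthogonal to $y$. The plan consists of $2^b$ independent \emph{trials}, followed by zero vectors. In a trial, draw independent uniform signs $\xi_1,\dots,\xi_b$. For $i=1,\dots,b$, let $w_i$ be a unit vector in $E$ orthogonal to $\sum_{j<i}\xi_jw_j$, chosen by a fixed rule. The trial presents $w_1,\dots,w_b$.

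The guess $\xi_i$ is independent of everything the algorithm has seen when it signs $w_i$. Given the past, the algorithm therefore matches all $b$ guesses with probability $2^{-b}$. In that case the trial displaces the sum by a vector of length $\sqrt b$. Writing $z\in E$ for the signed sum since the start of the stage, we then have $\|z\|_2\ge\sqrt b/2$ at the beginning or at the end of that trial.

The stage ends in \emph{success} at the first time that $\|z\|_2^2\ge b/4$. If this never happens, it ends in failure after the last trial. Each stage fails with conditional probability at most $(1-2^{-b})^{2^b}\le1/e$, and the $K$ stages together take at most $T$ rounds. Since $\|y+z\|_2^2=\|y\|_2^2+\|z\|_2^2$, no stage decreases the squared norm of the sum, and each success increases it by at least $b/4$. By Markov's inequality, at least $K/4$ stages succeed with probability at least $1-4/(3e)>1/2$. The last stage then ends with $\|S_t\|_2^2\ge Kb/16$.
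\end{proof}

A single trial of length $b\le T$ gives $\|S_b\|_2^2=b$ with probability at least $2^{-b}$. So the term $\log(1/\delta)$ in Theorem~\ref{thm:main} is also necessary, for all $\delta\ge2^{-T}$.

\end{document}
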